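\documentclass{amsart}
\usepackage{amssymb}
\title{A Sharp Strengthening of the Erd\H os--Gallai--Tuza Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\join}{\vee}
\newcommand{\sizeof}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\aph}{\alpha_1}
\newcommand{\taub}{\tau_{\mathrm{B}}}
\newcommand{\ubar}{\overline{U}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}
\begin{abstract}
  Let $G$ be a graph with $n$ vertices and $m$ edges, let $\aph(G)$ be the
  maximum number of edges no two of which lie in a common triangle, and let
  $\taub(G)$ be the minimum number of edges that must be removed to leave a
  bipartite graph. Norin and Sun proved that $\aph(G)+\taub(G)\le n^2/4$,
  settling a conjecture of Erd\H os, Gallai, and Tuza.

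  We strengthen their theorem in two ways. First, we prove the sharp inequality
  $9\aph(G)+10\taub(G)\le 2n^2+m$ and find all graphs attaining it. Second, we
  show that if $\aph(G)+\taub(G)\ge n^2/4-s$, then changing at most $30s$
  adjacencies turns $G$ into a join of nearly balanced complete bipartite graphs.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a graph with $n$ vertices and $m$ edges. A set of edges is
\emph{triangle-independent} if no triangle of $G$ contains two of them, and
$\aph(G)$ is the largest size of such a set. We write $\tau_1(G)$ and $\taub(G)$
for the least number of edge deletions that make $G$ triangle-free and
bipartite, respectively, so that $\tau_1(G)\le\taub(G)$. The \emph{join}
$G_1\join\cdots\join G_k$ consists of disjoint copies of the factors $G_i$,
together with every edge between distinct factors.

Erd\H os, Gallai, and Tuza~\cite{EGT} conjectured that
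$\aph(G)+\tau_1(G)\le n^2/4$. Lehel (see~\cite{Erdos}) and Puleo~\cite{Puleo}
independently conjectured the same bound for $\aph(G)+\taub(G)$.
Puleo~\cite{Puleo} bounded the latter sum by $5n^2/16$, and Xu~\cite{Xu} lowered
this to $4403n^2/15000$. Both conjectures were then proved.
\begin{theorem}[Norin--Sun \cite{NS}]\label{thm:NS}
  Every $n$-vertex graph $G$ satisfies $\aph(G)+\taub(G)\le n^2/4$, with
  equality exactly for the graphs $K_{r_1,r_1}\join\cdots\join K_{r_k,r_k}$.
\end{theorem}
To our knowledge, Theorem~\ref{thm:NS} is the best general upper bound to date.
(For lower bounds on $\aph(G)+\tau_1(G)$, see the recent work of Liu and
Zeng~\cite{LZ}.) The same extremal graphs occur in the second theorem
of~\cite{Puleo}, which says that
\[ D(G)=\frac{n^2}{2}-m-\aph(G) \]
is always nonnegative and vanishes precisely on them. This suggests that the
slack in Theorem~\ref{thm:NS} should be at least a fixed multiple of $D(G)$. We
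prove this and find the best multiple.

In Section~\ref{sec:main}, we show that every graph satisfies
\begin{equation}\label{eq:main}
  \aph(G)+\taub(G)\le\frac{n^2}{4}-\frac{D(G)}{10},
\end{equation}
or equivalently $9\aph(G)+10\taub(G)\le 2n^2+m$, and we determine when equality
holds (Theorem~\ref{thm:main}). Thus the bound of Norin and Sun is strictly
improved for every graph that does not attain it. To see that $1/10$ is optimal,
let $C_5[t]$ be the $5$-cycle with each vertex blown up to an independent set of
size $t$. This graph has $\aph=5t^2$, $\taub=t^2$, and $D=5t^2/2$, so both sides
of \eqref{eq:main} equal $6t^2$.

In Section~\ref{sec:stab}, we show that $D(G)$ controls the distance from $G$ to
a join of complete bipartite graphs. Together with \eqref{eq:main}, this gives a
stability version of Theorem~\ref{thm:NS} that is valid for all $n$ and has the
optimal, linear, dependence on the slack.

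\section{Nearly Bipartite Subgraphs}\label{sec:main}
For triangle-free graphs, \eqref{eq:main} reads $\taub(G)\le\frac45(n^2/4-m)$,
and this case can be derived from earlier work. Erd\H os, Faudree, Pach, and
Spencer~\cite{EFPS} proved that such graphs satisfy $\taub(G)\le m-4m^2/n^2$,
which suffices when $m\le n^2/5$. Erd\H os, Gy\H ori, and Simonovits~\cite{EGS}
showed that blow-ups of $C_5$ are the worst case when $m\ge n^2/5$. We will not
need either result.

Our starting point is the method of Norin and Sun, which builds on
\cite{EFPS,Puleo}. Given a triangle-independent set $A$, they remove the
bipartite subgraph induced by the $A$-neighbors of the ends of an edge of $A$,
apply induction, and average over the edge. The average is estimated by
comparing counts of four-vertex configurations, as in Razborov's flag
algebras~\cite{Razborov}. On $C_5[t]$ this induction step has nothing to spare.
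We therefore remove a larger subgraph, which need not be bipartite, and control
its extra vertices by a five-vertex estimate (Lemma~\ref{lem:five}).

Fix a triangle-independent set $A$ in $G$, and put $V=V(G)$. As in~\cite{NS}, we
color the ordered pairs $(p,q)\in V^2$. A pair has color $a$ if $pq\in A$, color
$c$ if $pq\in E(G)\setminus A$, and color $\nu$ otherwise; in particular,
$(p,p)$ has color $\nu$. For all vertices $u,p,q$, distinct or not,
\begin{equation}\label{eq:rule}
  \text{if $up$ and $uq$ have color $a$, then $pq$ has color $\nu$.}
\end{equation}
For a color $i$ and sets $S,T\subseteq V$, let $i(S,T)$ be the number of pairs
of color $i$ in $S\times T$, and let $e(S,T)=a(S,T)+c(S,T)$. We omit braces
around single vertices. Let $N_i(u)$ be the set of all $p$ such that $up$ has
color $i$.

For $U\subseteq V$ and $x\colon U\to[-1,1]$, write $\ubar=V\setminus U$ and
define
\begin{align*}
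  \Phi(U,x)&=4\nu(U,U)-9a(U,U)-5\sum_{p,q\in U}e(p,q)x_px_q,\\
  \partial(U)&=4\nu(U,\ubar)-9a(U,\ubar),\\
  g(U,x)&=\Phi(U,x)+2\partial(U).
\end{align*}
Let $\Phi(U)=\max_x\Phi(U,x)$. Since $\Phi(U,x)$ is affine in each $x_p$, the
maximum is attained with all $x_p=\pm1$. If such an assignment on $V$ gives
equal signs to the ends of exactly $b$ edges, then
$\sum_{p,q} e(p,q)x_px_q=4b-2m$. As $\nu(V,V)=n^2-2m$, we get
\begin{equation}\label{eq:phi}
  \Phi(V)=2\bigl(2n^2+m-9\sizeof{A}-10\taub(G)\bigr).
\end{equation}
Our goal is thus to prove $\Phi(V)\ge0$. The first lemma is a variant of
\cite[Lemma~3.1]{Puleo2}.
\begin{lemma}\label{lem:split}
  For every $U\subseteq V$, we have
  $\Phi(V)\ge\Phi(U)+\Phi(\ubar)+2\partial(U)$.
\end{lemma}
\begin{proof}
  Take optimal assignments $x$ on $U$ and $y$ on $\ubar$. The right side is the
  average of the values of $\Phi(V,\cdot)$ at $(x,y)$ and $(x,-y)$.
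\end{proof}

Given an ordered pair $(u,v)$, let $V_{ij}=N_i(u)\cap N_j(v)$ and
$n_{ij}=\sizeof{V_{ij}}$. When $uv\in A$, it follows from \eqref{eq:rule} that
$V$ is partitioned into the six sets
\[ L=V_{a\nu},\quad R=V_{\nu a},\quad W=V_{\nu\nu},\quad
   X=V_{\nu c},\quad Y=V_{c\nu},\quad Z=V_{cc}. \]
The sets $L$ and $R$ are independent in $G$, and
\begin{equation}\label{eq:nbhd}
  N_a(u)=L,\qquad N_\nu(u)=R\cup W\cup X,\qquad N_c(u)=Y\cup Z.
\end{equation}
For $w\in W$, put $\delta_w=\sizeof{e(w,L)-e(w,R)}$.
\begin{lemma}\label{lem:five}
  For every ordered pair $(u,v)$ of color $a$,
  \[ 4\sum_{w\in W}\delta_w\ge 4a(W,L\cup R)-4\nu(W,W)-4\nu(L,R)-2c(L,R). \]
\end{lemma}
\begin{proof}
  For $w\in W$, put
  \[ \ell_w=a(w,L),\quad r_w=a(w,R),\quad \ell'_w=e(w,L),\quad r'_w=e(w,R), \]
  and let $z_w=\nu(w,W)\ge1$. For any vertex $p$, each $w\in W\cap N_a(p)$ has
  $z_w\ge\sizeof{W\cap N_a(p)}$ by \eqref{eq:rule}. Hence
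  $\sum_{w\in W\cap N_a(p)}1/z_w\le1$.

  Give each triple $(p,w,q)\in L\times W\times R$ the weight $1/z_w$. If $wp$
  and $wq$ both lie in $A$, then $pq$ has color $\nu$. If one lies in $A$ and
  the other in $E(G)$, then $pq\notin A$. Summing weights first over $w$, for
  fixed $p$ and $q$, we obtain
  \[ \sum_w\frac{\ell_wr_w}{z_w}\le\nu(L,R),\qquad
     \max\left\{\sum_w\frac{\ell_wr'_w}{z_w},\ \sum_w\frac{\ell'_wr_w}{z_w}\right\}
     \le\nu(L,R)+c(L,R). \]
  Let $h_w=\max\{0,\ell_w+r_w-\delta_w\}$. Since $r'_w\ge\ell_w-\delta_w$ and
  $\ell'_w\ge r_w-\delta_w$, both $r_w+r'_w$ and $\ell_w+\ell'_w$ are at least
  $h_w$. Therefore
  \[ 2\ell_wr_w+\ell_wr'_w+\ell'_wr_w\ge(\ell_w+r_w)h_w\ge h_w^2
     \ge 4h_wz_w-4z_w^2. \]
  Dividing by $z_w$ and summing over $W$ gives
  \[ 4\nu(L,R)+2c(L,R)\ge4\sum_w(\ell_w+r_w-\delta_w-z_w), \]
  which rearranges to the claim.
\end{proof}

We now sum over the choice of $(u,v)$. Let $[F]$ denote the sum of a quantity
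$F$ over all ordered pairs $(u,v)$ of color $a$, and let $\langle F\rangle$
denote its sum over those of color $\nu$. Reversing $(u,v)$ shows that $[F]$ is
unchanged if we exchange $L$ with $R$ and simultaneously $X$ with $Y$; we use
this symmetry freely. Abbreviate $[\nu(S,T)]$ to $\nu_{ST}$ and $[c(S,T)]$ to
$c_{ST}$, and define
\begin{align*}
  P_\nu&=[\nu(L,R)]=[a(L,W)], & M_1&=[a(W,W)],\\
  P_c&=[c(L,R)]=[a(L,X)],     & M_2&=[a(W,X)],\\
  Q_1&=[\nu(L,W)],            & M_3&=[a(X,Y)],\\
  Q_2&=[\nu(L,Y)],            & M_4&=[a(X,X)]=[a(W,Z)],\\
  Q_3&=[\nu(L,X)]=[c(L,W)],   & M_5&=[a(X,Z)],\\
  Q_4&=[\nu(L,Z)]=[c(L,Y)],   & \Delta&=[(\sizeof{L}-\sizeof{R})^2],\\
  Q_5&=[c(L,X)],              & J&=\langle n_{\nu c}^2\rangle.
\end{align*}
Where two expressions are given, they count the same quadruples (with
repetitions allowed) up to relabeling. For $P_\nu$ and $P_c$, these are the
three-edge walks in $A$ whose ends form a pair of the indicated color. For $Q_3$
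and $Q_4$, exchange $v$ with the vertex chosen in $L$. For $M_4$, exchange the
roles of the two edges of $A$.

For $(u,v)$ of color $a$, let $U_1=L\cup R\cup W$ and $U_2=U_1\cup X$. Define
$x$ to be $-1$ on $L$, $1$ on $R$, and $18/25$ on $X$. For $w\in W$, let
$x_w=2/5$ if $e(w,L)\ge e(w,R)$, and let $x_w=-2/5$ otherwise. Put
\[ \Gamma=[4g(U_1,x)+5g(U_2,x)],\qquad
   \Lambda=\sum_{(u,v)\text{ of color }c}\partial(V_{\nu\nu}). \]
We will see that both are nonpositive in a minimal counterexample. We compare
them with three sums of squares. Writing $f_1=n_{a\nu}-n_{\nu a}$,
$f_2=n_{ac}-n_{ca}$, and $f_3=n_{\nu c}-n_{c\nu}$, let
\begin{gather*}
  S_1=\bigl[(2\sizeof{L}-2\sizeof{R}-\sizeof{X}+\sizeof{Y})^2\bigr],\\
  S_2=\frac12\sum_{(u,v)\text{ of color }c}f_1^2,\qquad
  S_3=\frac12\bigl\langle(6f_1+5f_2-f_3)^2\bigr\rangle.
\end{gather*}
The simpler squares $(\sizeof{L}-\sizeof{R})^2$ and $f_1^2$ are the ones used
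in~\cite{NS}.

\begin{table}[t]
\[
\begin{array}{c|rrrrr|r}
 & \Gamma & -9S_1 & -72S_2 & -4S_3 & \Lambda & \text{total}\\ \hline
\Delta   &   36 & -36 &     &      &     & 0\\
P_\nu    & -144 &     &     &  144 &     & 0\\
P_c      & -144 &  72 &  72 &      &     & 0\\
Q_1      &  144 &     &     & -144 &     & 0\\
Q_2      &  144 & -72 & -72 &      &     & 0\\
Q_3      &  144 &  72 &     & -192 & -18 & 6\\
Q_4      &  108 & -72 &     &   40 & -18 & 58\\
Q_5      &   36 &  72 &     & -100 &     & 8\\
M_1      &  -90 &     &     &  144 &     & 54\\
M_2      & -339 &     &  72 &  384 &     & 117\\
M_3      &  -90 &     &  72 &  100 &     & 82\\
M_4      & -220 & -18 &     &  240 &     & 2\\
M_5      &  -90 &     &     &  100 &     & 10\\
\nu_{WX} &  144 &     &     &  -48 &     & 96\\
\nu_{WZ} &   72 &     &     &  -48 &     & 24\\
\nu_{XX} &   20 & -18 &     &      &     & 2\\
\nu_{XY} &   40 &     &     &  -40 &     & 0\\
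\nu_{XZ} &   40 &     &     &  -40 &     & 0\\
c_{WW}   &   -9 &     &     &   48 &     & 39\\
c_{WX}   &  -15 &     &     &   88 & -18 & 55\\
c_{XX}   &  -13 & -18 &     &   40 &  -9 & 0\\
J        &      &     &     &   -4 &   4 & 0
\end{array}
\]
\caption{Coefficients of the lower bounds in Lemma~\ref{lem:count}.}
\label{tab:count}
\end{table}

\begin{lemma}\label{lem:count}
  For every graph $G$ and every triangle-independent set $A$,
  \[ \Gamma+\Lambda\ge 9S_1+72S_2+4S_3+54M_1+2\nu_{XX}. \]
\end{lemma}
\begin{proof}
  We show that each of $\Gamma$, $-9S_1$, $-72S_2$, $-4S_3$, and $\Lambda$ is at
  least the linear combination given by its column in Table~\ref{tab:count}.
  The lemma then follows by adding the columns, since the quantities labeling
  the rows and the row totals are all nonnegative.

  \emph{The column $\Gamma$.} The quantity $g(U,x)$ consists of an ``unsigned''
  term $4\nu(p,q)-9a(p,q)$ for each ordered pair meeting $U$, and a ``signed''
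  term $-5e(p,q)x_px_q$ for each ordered pair inside $U$. The pairs inside
  $L\cup R$ contribute in all
  \begin{multline*}
    4\sizeof{L}^2+4\sizeof{R}^2+8\nu(L,R)-8a(L,R)+10c(L,R)\\
    =4(\sizeof{L}-\sizeof{R})^2+16\nu(L,R)+18c(L,R),
  \end{multline*}
  so their contribution to $[g(U_1,x)]$ is $4\Delta+16P_\nu+18P_c$. The unsigned
  terms of the pairs with exactly one vertex in $L\cup R$ contribute
  \[ 16(Q_1+Q_2+Q_3+Q_4)-36(P_\nu+P_c), \]
  and those of the remaining pairs meeting $W$ contribute
  \[ 4\nu_{WW}+16\nu_{WX}+8\nu_{WZ}-9M_1-36M_2-18M_4. \]
  The signed terms between $W$ and $L\cup R$ contribute $[4\sum_w\delta_w]$,
  which is at least $4P_\nu-2P_c-4\nu_{WW}$ by Lemma~\ref{lem:five}. The signed
  terms inside $W$ contribute at least $-(M_1+c_{WW})$, since $5(2/5)^2<1$.
  Hence
  \begin{multline}\label{eq:g1}
    [g(U_1,x)]\ge4\Delta-16P_\nu-20P_c+16(Q_1+Q_2+Q_3+Q_4)\\
    -10M_1-36M_2-18M_4+16\nu_{WX}+8\nu_{WZ}-c_{WW}.
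  \end{multline}
  Passing to $U_2$ adds the unsigned terms inside $X$ and between $X$ and
  $Y\cup Z$. It also adds the signed terms between $X$ and $L\cup R$, inside
  $X$, and between $X$ and $W$. We have $[e(X,L)-e(X,R)]=P_c+Q_5-Q_4$. Since
  $50\cdot\frac{18}{25}=36$, $25(\frac{18}{25})^2<13$, and
  $50\cdot\frac25\cdot\frac{18}{25}<15$, it follows that
  \begin{equation}\label{eq:g2}
  \begin{split}
    5[g(U_2,x)-g(U_1,x)]\ge{}&20\nu_{XX}+40\nu_{XY}+40\nu_{XZ}\\
    &-45M_4-90M_3-90M_5+36(P_c+Q_5-Q_4)\\
    &-13(M_4+c_{XX})-15(M_2+c_{WX}).
  \end{split}
  \end{equation}
  The column is nine times \eqref{eq:g1} plus \eqref{eq:g2}.

  \emph{The column $-9S_1$.} Expanding the square, and using
  $\sizeof{S}\sizeof{T}=a(S,T)+c(S,T)+\nu(S,T)$, we find
  \begin{multline*}
    S_1=4\Delta-8(P_c+Q_3+Q_5-Q_2-Q_4)\\
    +2(M_4+\nu_{XX}+c_{XX})-2\bigl[\sizeof{X}\sizeof{Y}\bigr].
  \end{multline*}
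  Discarding the last term gives the column.

  \emph{The column $-4S_3$.} The sum $\langle n_{a\nu}n_{jk}\rangle$ counts
  quadruples $(u,v,p,q)$ with $uv$ of color $\nu$, $p\in V_{a\nu}$, and
  $q\in V_{jk}$. Relative to the pair $(u,p)$, which has color $a$, these
  conditions say that $v\in W$, $q\in N_j(u)$, and $vq$ has color $k$. The same
  holds for $n_{ac}$ with $X$ in place of $W$, so
  \[ \langle n_{a\nu}n_{jk}\rangle=[k(W,N_j(u))],\qquad
     \langle n_{ac}n_{jk}\rangle=[k(X,N_j(u))]. \]
  Each $f_i$ changes sign when $(u,v)$ is reversed, so
  $\frac12\langle f_1f_i\rangle=\langle n_{a\nu}f_i\rangle$ and
  $\frac12\langle f_2f_i\rangle=\langle n_{ac}f_i\rangle$. Now \eqref{eq:nbhd}
  yields
  \begin{align*}
    \tfrac12\langle f_1^2\rangle&=Q_1-P_\nu-M_1-M_2,\\
    \tfrac12\langle f_1f_2\rangle&=Q_3-M_2-M_4,\\
    \tfrac12\langle f_2^2\rangle&=Q_5-M_3-M_5,\\
    \tfrac12\langle f_1f_3\rangle&=Q_3+c_{WW}+c_{WX}-\nu_{WX}-\nu_{WZ},\\
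    \tfrac12\langle f_2f_3\rangle&=Q_4+c_{WX}+c_{XX}-\nu_{XY}-\nu_{XZ},
  \end{align*}
  while $\frac12\langle f_3^2\rangle=J-\langle n_{\nu c}n_{c\nu}\rangle\le J$.
  These six quantities appear in $-4S_3$ with coefficients $-144$, $-240$,
  $-100$, $48$, $40$, and $-4$, respectively, which gives the column.

  \emph{The column $-72S_2$.} When $uv$ has color $c$, the same relabeling
  places $v$ in $Y$ instead of $W$. Thus
  \[ S_2=[\nu(Y,L)]-[a(Y,R\cup W\cup X)]=Q_2-P_c-M_2-M_3. \]

  \emph{The column $\Lambda$.} Consider the quadruples $(u,v,p,q)$ with $uv$ of
  color $c$, $p\in V_{\nu\nu}$, and $q\notin V_{\nu\nu}$. Each adds $4$ to
  $\Lambda$ if $pq$ has color $\nu$, and $-9$ if $pq$ has color $a$. Among those
  of the first kind, exactly $J$ have $qv$ of color $c$, since for these the
  conditions say that $pv$ has color $\nu$ and $u,q\in N_\nu(p)\cap N_c(v)$. A
  quadruple of the second kind consists of a pair $(p,q)$ of color $a$ and a
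  pair $(u,v)$ of color $c$ that, relative to $(p,q)$, lies inside
  $R\cup W\cup X$ but not inside $W$. Therefore
  \[ \Lambda\ge4J-9(2Q_3+2Q_4+2c_{WX}+c_{XX}). \qedhere \]
\end{proof}

The next lemma is a known structural fact (compare~\cite{CGTT}); we include its
short proof.
\begin{lemma}\label{lem:regular}
  A regular triangle-free graph with no induced matching of size $2$ is
  edgeless, or is $K_{r,r}$ for some $r$, or is $C_5[t]$ for some $t$.
\end{lemma}
\begin{proof}
  Let the degree be $d\ge1$. If the graph is bipartite, then any two vertices on
  the same side have nested, hence equal, neighborhoods, and the graph is
  $K_{d,d}$.

  Otherwise, a shortest odd cycle is induced, and so it has length $5$. Call it
  $v_1\cdots v_5$, with indices modulo $5$. The neighbors on this cycle of any
  vertex lie in some set $\{v_{i-1},v_{i+1}\}$. If $v_i$ is the only neighbor of
  $w$ on the cycle, then $wv_i$ and $v_{i+2}v_{i+3}$ form an induced matching.
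  If $w$ has no neighbor on the cycle, then any edge $ww'$ forms an induced
  matching with some edge of the cycle. Thus the sets $B_i$ of common neighbors
  of $v_{i-1}$ and $v_{i+1}$ partition the vertices. As there are no triangles,
  edges join only consecutive sets. Since
  $\sizeof{B_{i-1}}+\sizeof{B_{i+1}}=d$ for all $i$, every $B_i$ has size $d/2$,
  and regularity forces all edges between consecutive sets to be present.
\end{proof}

\begin{lemma}\label{lem:critical}
  Suppose that $\Phi(V)\le0$ and that $\Phi(U)\ge0$ for every $U\subsetneq V$.
  Then $G$ is a join of graphs of the three types in Lemma~\ref{lem:regular},
  and $A$ consists of the edges inside the factors.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:split}, we have $\partial(U)\le0$ for every $U$, and
  $g(U,x)\le0$ for every nonempty $U$ and every $x$. Hence $\Gamma+\Lambda\le0$,
  and Lemma~\ref{lem:count} gives $S_1=S_3=M_1=\nu_{XX}=0$. Since
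  $\nu(X,X)\ge\sizeof{X}$, the sets $X$ and $Y$ are empty for every pair of
  color $a$.

  Let $w\in V$ and $U=V\setminus N_c(w)$. If a pair $(u,v)\in U\times\ubar$ had
  color $a$, then by \eqref{eq:rule} its set $X$ would contain $w$. So
  $a(U,\ubar)=0$, and $\partial(U)\le0$ forces $\nu(U,\ubar)=0$. It follows that
  the pairs not of color $c$ form an equivalence relation. Thus $G$ is the join
  of the subgraphs induced by the classes, and $A$ consists of their edges.

  Each factor is triangle-free, and has no induced matching of size $2$ because
  $M_1=0$. Adjacent vertices of a factor have the same degree in it because
  $S_1=0$. For nonadjacent vertices we have $f_2=f_3=0$, while $f_1$ is the
  difference of their degrees, so these degrees agree because $S_3=0$. Now apply
  Lemma~\ref{lem:regular}.
\end{proof}

In the following statement, $C_5[0]$ is the graph with no vertices.
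\begin{theorem}\label{thm:main}
  Every graph $G$ with $n$ vertices and $m$ edges satisfies
  \[ 9\aph(G)+10\taub(G)\le2n^2+m. \]
  Equality holds precisely for the graphs
  $C_5[t]\join K_{r_1,r_1}\join\cdots\join K_{r_k,r_k}$, with $t,k\ge0$, such
  that no sum $\sum_i\varepsilon_ir_i$ with $\varepsilon_i\in\{-1,0,1\}$ lies in
  the set $(0,t)\cup(t,4t)$.
\end{theorem}
\begin{proof}
  First let $G$ and $A$ be as in the conclusion of Lemma~\ref{lem:critical},
  with factors on the nonempty sets $V_1,\dots,V_h$. An edgeless factor has
  $\Phi(V_i)>0$, and a factor $K_{r,r}$ has $\Phi(V_i)=0$. For a factor
  $C_5[t]$, giving its five classes the signs $+,-,+,-,+$ yields
  $\Phi(V_i,x)=0$ and $\sum_{p\in V_i}x_p=t$. All pairs between factors have
  color $c$, so repeated use of Lemma~\ref{lem:split} gives
  $\Phi(V)\ge\sum_i\Phi(V_i)\ge0$.

  A pair $(G,A)$ with $\Phi(V)<0$ and with as few vertices as possible would
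  satisfy the hypothesis of Lemma~\ref{lem:critical}, contradicting the last
  paragraph. Hence $\Phi(V)\ge0$ always, and the inequality follows from
  \eqref{eq:phi}.
  \medskip

  Suppose next that equality holds, and take $\sizeof{A}=\aph(G)$. Then
  $\Phi(V)=0$, so Lemma~\ref{lem:critical} applies, and no factor is edgeless.
  If $V_1$ and $V_2$ induced $C_5[t]$ and $C_5[t']$, then using the above signs
  on $V_1$ and their negatives on $V_2$ would give
  $\Phi(V)\ge\Phi(V_1\cup V_2)\ge10tt'>0$. So
  $G\cong C_5[t]\join K_{r_1,r_1}\join\cdots\join K_{r_k,r_k}$ for some
  $t,k\ge0$.

  It remains to decide when such a graph, with $A$ consisting of the edges
  inside its factors, has $\Phi(V)=0$; by \eqref{eq:phi} and the inequality just
  proved, this also suffices for equality. The function $\Phi(V,x)$ is affine in
  the sum of $x$ over any one class of $C_5[t]$ or side of $K_{r_i,r_i}$, so we
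  may take $x$ to be constantly $1$ or $-1$ on each of these sets. Substituting
  $e(p,q)=1-\nu(p,q)$, and using $\nu(V,V)=15t^2+2\sum r_i^2$ and
  $a(V,V)=10t^2+2\sum r_i^2$, we obtain
  \[ \Phi(V,x)=5(\beta-6)t^2-5(\gamma t-2\rho)^2. \]
  Here $\rho$ ranges over the sums $\sum\varepsilon_ir_i$, while
  $\gamma=\sum y_j$ and $\beta=5+2\sum y_jy_{j+2}$, where $y_1,\dots,y_5$ are
  the signs of the five classes in cyclic order. Up to negating $x$, the pair
  $(\beta,\gamma)$ is $(7,1)$, $(7,3)$, $(15,5)$, or $(-1,1)$. In the first
  three cases, $\Phi(V,x)>0$ exactly when $\rho$ lies in the open interval
  $(0,t)$, $(t,2t)$, or $(t,4t)$, respectively. In the last case
  $\Phi(V,x)\le0$. This gives the stated condition.
\end{proof}
Since $\tau_1(G)\le\taub(G)$, inequality \eqref{eq:main} also holds for
$\aph(G)+\tau_1(G)$. We do not know the best coefficient of $D(G)$ for that sum.

\section{Stability}\label{sec:stab}
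We now add an error term to Puleo's inequality $D(G)\ge0$. The proof repeatedly
splits off a cluster determined by a single vertex, in the manner of the
pivoting algorithm of Ailon, Charikar, and Newman~\cite{ACN} for correlation
clustering. We keep the notation of Section~\ref{sec:main}.

For $v\in V$, call an ordered pair \emph{$v$-bad} if it is an edge of $G$ inside
$N_\nu(v)$, or if it has color $\nu$ and joins two different sets among
$N_a(v)$, $N_\nu(v)$, and $N_c(v)$. Let $b(v)$ be the number of $v$-bad pairs.
For $U\subseteq V$, put $\Psi(U)=\nu(U,U)-a(U,U)$.
\begin{lemma}\label{lem:pivot}
  If $V$ is nonempty, then some vertex $v$ satisfies
  \[ \Psi(V)-\Psi(N_c(v))\ge
     \bigl(\sizeof{N_a(v)}-\sizeof{N_\nu(v)}\bigr)^2+\frac{b(v)}3. \]
\end{lemma}
\begin{proof}
  Let $T_{ijk}$ count the triples $(v,p,q)\in V^3$ in which $vp$, $vq$, and $pq$
  have colors $i$, $j$, and $k$. This number is symmetric in its indices, and
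  $T_{aaa}=T_{aac}=0$ by \eqref{eq:rule}. Sorting the pairs $(p,q)$ by the
  colors of $vp$ and $vq$, we find
  \begin{align*}
    \sum_v\bigl(\Psi(V)-\Psi(N_c(v))\bigr)
      &=T_{\nu\nu\nu}-T_{aa\nu}+T_{a\nu\nu}+2T_{c\nu\nu},\\
    \sum_v\bigl(\sizeof{N_a(v)}-\sizeof{N_\nu(v)}\bigr)^2
      &=T_{\nu\nu\nu}-T_{aa\nu}-T_{a\nu\nu}+T_{c\nu\nu}-2T_{ac\nu},\\
    \sum_vb(v)&=3T_{a\nu\nu}+3T_{c\nu\nu}+2T_{ac\nu}.
  \end{align*}
  The first sum exceeds the second by $2T_{a\nu\nu}+T_{c\nu\nu}+2T_{ac\nu}$,
  which is at least one third of the last sum.
\end{proof}
\begin{theorem}\label{thm:aph}
  For every graph $G$, there is a graph
  $H\cong K_{p_1,q_1}\join\cdots\join K_{p_k,q_k}$ on the vertex set $V(G)$,
  with all $p_i\ge0$ and $q_i\ge1$, such that
  \[ D(G)\ge\frac13\sizeof{E(G)\mathbin{\triangle}E(H)}
     +\frac12\sum_{i=1}^k(p_i-q_i)^2. \]
\end{theorem}
\begin{proof}
  We prove by induction on $n$ that, for every triangle-independent set $A$,
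  some such $H$ satisfies
  \[ \Psi(V)\ge\frac23\sizeof{E(G)\mathbin{\triangle}E(H)}+\sum_i(p_i-q_i)^2. \]
  This suffices, because $\Psi(V)=2D(G)$ when $\sizeof{A}=\aph(G)$. The case
  $n=0$ is trivial. Otherwise, take $v$ as in Lemma~\ref{lem:pivot}. Since
  $v\in N_\nu(v)$, the induction hypothesis applies to $G[N_c(v)]$ and the edges
  of $A$ inside it, giving a graph $H'$. Let $H$ be the join of $H'$ and the
  complete bipartite graph with sides $N_a(v)$ and $N_\nu(v)$. As $N_a(v)$ is
  independent, the pairs not inside $N_c(v)$ on which $G$ and $H$ disagree are
  exactly the $v$-bad ones. They account for $b(v)/2$ unordered pairs, so
  Lemma~\ref{lem:pivot} completes the induction.
\end{proof}
Combining our two theorems gives an analogue, for Theorem~\ref{thm:NS}, of
F\"uredi's linear stability theorem~\cite{Furedi} for the Tur\'an problem.
\begin{corollary}\label{cor:stab}
  If $G$ has $n$ vertices and $\aph(G)+\taub(G)\ge n^2/4-s$, then adding or
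  deleting a total of at most $30s$ edges turns $G$ into a graph
  $K_{p_1,q_1}\join\cdots\join K_{p_k,q_k}$ with $\sum_i(p_i-q_i)^2\le20s$.
\end{corollary}
\begin{proof}
  By \eqref{eq:main}, we have $D(G)\le10s$. Apply Theorem~\ref{thm:aph}.
\end{proof}
The case $s=0$ recovers the list of extremal graphs in Theorem~\ref{thm:NS}. The
bound $30s$ is optimal up to the constant. Indeed, deleting a matching of size
$s\le r/2$ from $K_{r,r}$ leaves a graph with $\aph+\taub=n^2/4-s$. This graph
has $s$ disjoint vertex triples that each span exactly one edge, while a
complete multipartite graph has no such triple, so at least $s$ changes are
needed.

\end{document}
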